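\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\rk}{rk}
\def\A{\mathcal A}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\H{\mathcal H}
\def\L{\mathcal L}
\def\M{\mathcal M}
\def\N{\mathcal N}
\def\O{\mathcal O}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Castelnuovo's bound for scrolls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X\subset\mathbb P^N$ be a smooth scroll of dimension $n$ and degree $d$ over a curve of genus $g$. We show that, up to a term linear in $d/n$, the genus obeys Castelnuovo's bound for a curve of degree $d/n$. One always has $2g+1\le (d/n)^2$. If $s$ general fibres are independent and are cut out on $X$ by their span, then $2sg\le (d/n+12s)^2$. The leading terms are optimal for every $n$ and $s$, and stronger inequalities hold in terms of the $\Delta$-genus. The proof also bounds the number of sections of semistable bundles on the base curve.
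\end{abstract}

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g$, let $\F$ be a very ample vector bundle of rank $n$ and degree $d$ on $C$, and let $X=\mathbb P(\F)\subset\mathbb P^N$ be the corresponding scroll, nondegenerately embedded, with hyperplane bundle $\L$. The enumerative geometry of $X$ is expressed through $n$, $d$ and $g$. Lanteri, Mallavibarrena and Piene \cite{LMP} showed that if $N=(k+1)n-1$ and the $k$-th inflectional locus is finite, then its degree is $(k+1)(d+nk(g-1))$. The number of double points of a general projection of $X$ to $\mathbb P^{2n}$ is
\begin{equation}\label{dbl}
\nu=\binom{d-n}{2}-\binom{n+1}{2}g .
\end{equation}
Such formulas leave open which triples $(n,d,g)$ occur. For $n=1$ the basic restriction is Castelnuovo's theorem: a nondegenerate curve of degree $d$ in $\mathbb P^{s+1}$ has genus at most $d^2/2s+O(d)$. The purpose of this paper is to prove the corresponding theorem in every dimension.

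Let $s\ge1$. We call a vector bundle $\F$ on $C$ \emph{$s$-separated} if there is an effective divisor $Z$ of degree $s$ such that
\[
H^0(\F)\to \F|_{Z+p}\quad\text{is surjective for every }p\in C.
\]
Equivalently, $H^0(\F)\to\F|_Z$ is surjective and $\F(-Z)$ is globally generated. This holds if $s$ fibres of $X$ are linearly independent and their union is the scheme-theoretic intersection of $X$ with their span. Thus every very ample bundle is $1$-separated. By the general position theorem, the hyperplane bundle of a nondegenerate curve in $\mathbb P^{s+1}$ is $s$-separated.

Let $\Delta=d+n-h^0(X,\L)$ be Fujita's $\Delta$-genus \cite{Fu}, so that $\Delta\le d+n-N-1$. Our main result (Corollary \ref{cor1}) is that every smooth scroll satisfies
\[
g\le\frac{\Delta(\Delta+2n)}{2n^2}\le\frac{d^2-n^2}{2n^2},
\]
and that, if $\F$ is $s$-separated,
\[
g\le\frac1{2s}\Bigl(\frac\Delta n+13s\Bigr)^2\le\frac1{2s}\Bigl(\frac dn+12s\Bigr)^2 .
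\]
For all $n$ and $s$ these bounds are attained up to an error $O(d/n)$, with an absolute implied constant. We do not determine the optimal linear term. On the extremal examples, the earlier bounds are too large by a factor of order $n$ or of order $s$ (see Section \ref{ex}). We also obtain asymptotically optimal bounds for $\nu$ and for the vanishing of $H^1(X,\L^j)$ (Corollary \ref{cor2}).

Castelnuovo's argument shows that the second differences of $j\mapsto h^1(\F^{\otimes j})$ are at least $s$ until this function vanishes, when $\F$ is a line bundle. Accola \cite{A} extended it to products of different line bundles. Theorem \ref{thm1}(i) is a version for vector bundles. It carries a loss, because a bundle with many sections need not be generically generated. To control the loss, we consider all semistable bundles on $C$ at once, and take the lowest parabola in a certain family that bounds $h^0/\rk$ as a function of the slope. Bundles close to this parabola are almost generically generated, and so are their Serre duals. Running the argument from these bundles bounds the parabola itself (Theorems \ref{thm2} and \ref{thm3}), and hence the genus. Inner projections then replace the degree by the $\Delta$-genus (Theorem \ref{thm4}).

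\section{The theorems}

The genus bounds are trivial for $g=0$, so we assume $g\ge1$ until Corollary \ref{cor1}. All bundles are nonzero. We write $\mu$ for the slope, and $\mu_{\max}$, $\mu_{\min}$ for the extreme Harder--Narasimhan slopes. Over $\mathbb C$, a tensor product of semistable bundles is semistable \cite[Thm.~3.1.4]{HL}. Hence $\mu_{\max}(\G\otimes\F^\vee)=\mu_{\max}(\G)-\mu_{\min}(\F)$.

For a bundle $\G$ on $C$, set
\[
h(\G)=h^0(\G)/\rk\G,\qquad \G^\dagger=\omega_C\otimes\G^\vee .
\]
The Riemann--Roch theorem reads $h(\G)-h(\G^\dagger)=\mu(\G)+1-g$. Let $\rho(\G)$ be the rank of the subsheaf generated by $H^0(\G)$, divided by $\rk\G$. Then $h(\G)-h(\G(-q))=\rho(\G)$ for a general point $q$. Given a second bundle $\F$, set
\[
D_\F(\G)=h(\G)-h(\G\otimes\F^\vee).
\]

The condition on $Z$ in the definition of an $s$-separated bundle is open, so it holds for a general $Z$. An $s$-separated bundle is globally generated and has slope at least $s$. Direct sums and quotient bundles of $s$-separated bundles are $s$-separated. We denote by $m_s$ the infimum of the slopes of all $s$-separated bundles on $C$. Each such bundle has $\mu_{\min}\ge m_s$.

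Let $P(u)=u(u+1)/2$, and let $\psi$ be the inverse of $P$ on $[0,\infty)$. Define
\[
\delta=1+\sup\bigl\{\psi(h(\G))+\psi(h(\G^\dagger))\bigr\},
\]
where $\G$ runs through the semistable bundles with $0\le\mu(\G)\le2g-2$. This is finite, since $h(\G)\le\mu(\G)+1$ for such bundles. Taking $\G=\O_C$ gives
\begin{equation}\label{genus}
\delta\ge3,\qquad 2g\le(\delta-1)(\delta-2).
\end{equation}
It therefore suffices to bound $\delta$. Set
\[
u(x)=\frac{\delta-1}2+\frac{x+1-g}\delta,\qquad v(x)=\delta-1-u(x)=u(2g-2-x),
\]
so that $P(u(x))-P(v(x))=x+1-g$.

\begin{lemma}\label{lem1}
Let $0\le x\le 2g-2$. Then $u(x)\ge1$, $v(x)\ge1$, and the following hold.
\begin{itemize}
\item[(i)] If $\mu_{\max}(\G)\le x$, then $h(\G)\le\rho(\G)P(u(x))$.
\item[(ii)] If $\G$ is semistable of slope $x+t$, with $t\ge0$, then
\[
h(\G)\le P(u(x))+\Bigl(u(x)+\frac12\Bigr)\frac t\delta+\frac58\,\frac{t^2}{\delta^2}.
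\]
\end{itemize}
\end{lemma}

\begin{proof}
First let $\G$ be semistable of slope $x$, and put $a=\psi(h(\G))$. Since $0\le\psi(h(\G^\dagger))\le\delta-1-a$, we have
\[
x+1-g\ge P(a)-P(\delta-1-a)=\delta\Bigl(a-\frac{\delta-1}2\Bigr),
\]
that is, $a\le u(x)$. For $\G=\O_C$ this gives $u(0)\ge1$, and the first assertion follows because $u$ is increasing. To get (i), apply the inequality just proved to the Harder--Narasimhan quotients of the subsheaf generated by $H^0(\G)$. Their slopes lie in $[0,x]$.

The right hand side of (ii) equals $P(u(x+t))+t^2/8\delta^2$. So (ii) follows from (i) if $x+t\le2g-2$. Otherwise $h(\G^\dagger)=0$, and $h(\G)=P(u(x+t))-P(v(x+t))$. Now $P\ge-1/8$ everywhere. As $v(x+t)\ge1-t/\delta$, the value $P(v(x+t))$ can be negative only if $t>\delta$.
\end{proof}

\begin{theorem}\label{thm1}
Let $\F$ be $s$-separated, let $\G$ be any bundle, and put $\epsilon=1-\rho(\G^\dagger)$.
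\begin{itemize}
\item[(i)] For a general effective divisor $Z$ of degree $s$,
\[
D_\F(\G)\ge D_\F(\G\otimes\F^\vee)+h(\G)-h(\G(-Z))-s\epsilon .
\]
\item[(ii)] Let $0<m\le\min\{\mu_{\min}(\F),\sqrt s\,\delta\}$. Put $\beta=m/\delta$ and $c=2\sqrt s-1$, and let $\lambda$ be the positive root of $2\lambda^2-\beta\lambda=s$. If $0\le x\le2g-2$ and $\mu_{\max}(\G)\le x$, then
\[
D_\F(\G)\ge\frac{2\lambda}{u(x)+c}\,h(\G)-s\Bigl(1+\frac xm\Bigr)\epsilon .
\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $n=\rk\F$. Choose $n$ sections of $\F(-Z)$ that generate it outside a finite set, and $n$ more that generate it on that set. Dualizing, we get maps $a,b\colon\A\to\O_C^n$, where $\A=\F^\vee(Z)$, such that at each point of $C$ one of them is an isomorphism. The tensor product of these two-term complexes,
\[
0\to\A\otimes\A\to(\A\otimes\O_C^n)\oplus(\O_C^n\otimes\A)\to\O_C^n\otimes\O_C^n\to0,
\]
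is therefore exact. Put $\H=\G^\dagger\otimes\F\otimes\F$, so that $\H^\dagger=\G\otimes\F^\vee\otimes\F^\vee$. Tensoring the sequence with $\G(-Z)$ and taking sections gives
\[
2h(\G\otimes\F^\vee)\le h(\H^\dagger(Z))+h(\G(-Z)).
\]
The sections of $\F$ take arbitrary values at the $s$ general points of $Z$. Multiplying them with sections of $\G^\dagger$, we see that $h(\H)-h(\H(-Z))\ge s\rho(\G^\dagger)$. By Riemann--Roch, this says that $h(\H^\dagger(Z))\le h(\H^\dagger)+s\epsilon$. This proves (i).

For (ii), write $u=u(x)$, $P=P(u)\ge1$ and $w=u+c$. Subtract the points of $Z$ one at a time, and apply Lemma \ref{lem1}(i) at each step. We get
\[
h(\G(-Z))\le\Bigl(1-\frac1P\Bigr)^s h(\G)\le\frac{P-1}{P+s-1}\,h(\G).
\]
Since $\beta\le\sqrt s$ and $u\ge1$, we have $w-\beta>0$ and
\[
w(w-\beta)\ge(u+2\sqrt s-1)(u+\sqrt s-1)\ge u(u+1)+2s-2 .
\]
Consequently
\begin{equation}\label{gain}
h(\G)-h(\G(-Z))\ge\frac{2s}{w(w-\beta)}\,h(\G).
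\end{equation}

We now use induction on $\lfloor x/m\rfloor$. The bundle $\G'=\G\otimes\F^\vee$ has $\mu_{\max}(\G')\le x-m$. Moreover $\rho(\G'^\dagger)\ge\rho(\G^\dagger)$, because $\F$ is globally generated. Hence
\[
D_\F(\G')\ge\frac{2\lambda}{w-\beta}\,h(\G')-\frac{sx}m\,\epsilon .
\]
Indeed, for $x\ge m$ this is the induction hypothesis, and for $x<m$ both $h(\G')$ and $D_\F(\G')$ vanish. Substitute this inequality, together with (\ref{gain}) and $h(\G')=h(\G)-D_\F(\G)$, into (i). The result is
\[
\frac{w-\beta+2\lambda}{w-\beta}\,D_\F(\G)\ge\frac{2(s+\lambda w)}{w(w-\beta)}\,h(\G)-s\Bigl(1+\frac xm\Bigr)\epsilon .
\]
As $s+\lambda w=\lambda(w-\beta+2\lambda)$, assertion (ii) follows.
\end{proof}

Fix a sequence of semistable bundles $\G_i$ approaching the supremum that defines $\delta$. After passing to a subsequence, and exchanging $\G_i$ with $\G_i^\dagger$ if necessary, we may assume that the slopes $x_i$ converge to some $x\ge g-1$. From now on, $u$ and $v$ stand for $u(x)$ and $v(x)$. Thus
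\[
u+v=\delta-1,\qquad u+\tfrac12\ge\tfrac12\delta .
\]
By Lemma \ref{lem1}(i), $\psi(h(\G_i))\le u(x_i)$ and $\psi(h(\G_i^\dagger))\le v(x_i)$. The sum of the left hand sides tends to $\delta-1$, so $h(\G_i)\to P(u)$ and $h(\G_i^\dagger)\to P(v)$. The same lemma then shows that $\rho(\G_i)$ and $\rho(\G_i^\dagger)$ tend to $1$. For $c\ge1$ we have $u(u+1)\ge(u+c)(u+1-c)$, and likewise for $v$. Hence, for $\F$, $\lambda$ and $c$ as in Theorem \ref{thm1}(ii),
\begin{equation}\label{limit}
\liminf D_\F(\G_i)\ge\lambda(u+1-c),\qquad
\liminf D_\F(\G_i^\dagger)\ge\lambda(v+1-c).
\end{equation}

\begin{theorem}\label{thm2}
We have $m_1^2\ge(\delta-1)(\delta-2)+1\ge2g+1$.
\end{theorem}

\begin{proof}
The second inequality is (\ref{genus}). For the first, we may assume $m_1\le\delta$. Then (\ref{limit}) holds for every $1$-separated bundle, with $s=c=1$ and $m=m_1$.

Let $\F$ be $1$-separated, of rank $n\ge2$, and let $q\in C$ be general. The subspaces $H^0(\F(-q-p))$, for $p\in C$, have codimension $2n$ in $H^0(\F)$. A general subspace $V\subset H^0(\F)$ of dimension $2n-1$ therefore meets each of them only in $0$. It also generates $\F$, as $2n-1\ge n+1$. So we have an exact sequence
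\begin{equation}\label{kernel}
0\to\M\to V\otimes\O_C\to\F\to0,\qquad\rk\M=n-1.
\end{equation}

We claim that $\M^\vee$ is $1$-separated. Let $Y=q+p$ and $A=H^0(\O_Y)$. By the dual of (\ref{kernel}), the maps
\[
V^\vee\to\M^\vee|_Y\qquad\text{and}\qquad \F^\vee|_Y\to V^\vee\otimes(A/\mathbb C)
\]
have the same cokernel. The pairing $A\times A\to A/\mathbb C\cong\mathbb C$ given by multiplication is nondegenerate, also when $p=q$. It identifies the second map with the transpose of $V\to\F|_Y$, which is injective. This proves the claim.

Tensoring (\ref{kernel}) with $\G_i^\dagger$, taking sections and using Riemann--Roch, we find
\[
(n-1)D_{\M^\vee}(\G_i^\dagger)\le n\bigl(h(\G_i^\dagger\otimes\F)-h(\G_i^\dagger)\bigr)=n\bigl(\mu(\F)-D_\F(\G_i)\bigr).
\]
Now apply (\ref{limit}) to both $\F$ and $\M^\vee$. This gives $\lambda u+\frac{n-1}n\lambda v\le\mu(\F)$. Replace $\F$ by direct sums of more and more copies of itself, and then take the infimum over $\F$. We obtain $\lambda(\delta-1)\le m_1$. Therefore
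\[
1=\lambda\Bigl(2\lambda-\frac{m_1}\delta\Bigr)\le\frac{m_1^2(\delta+1)}{\delta(\delta-1)^2},
\]
that is,
\[
m_1^2\ge(\delta-1)(\delta-2)+\frac{2(\delta-1)}{\delta+1}.
\]
The last fraction is at least $1$, since $\delta\ge3$.
\end{proof}

For $s>1$ the dual of a kernel bundle need not be $s$-separated, and we shall control its slopes instead. The tool is the following lemma. The use of stabilizers in its proof is modelled on linear versions of Kneser's addition theorem, as in \cite{HLX}.

\begin{lemma}\label{lem2}
Let $\kappa\ge1$ be an integer, $\G$ a globally generated bundle of rank greater than $4\kappa$, and $Z$ an effective divisor of degree $s$. Assume that the cokernel of $H^0(\G)\to\G|_Y$ has dimension at most $\kappa\deg Y$ whenever $0\le Y\le Z+p$ for some $p\in C$. Then $\G$ has an $s$-separated quotient bundle of rank $\rk\G-4\kappa$ and degree $\deg\G$.
\end{lemma}

\begin{proof}
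Put $V=H^0(\G)$. Choose general sections $w_1,\dots,w_{4\kappa}\in V$ one after the other, and let $\G^{(j)}$ be the quotient of $\G$ by the first $j$ of them. A general member of a generating space of sections of a bundle of rank at least $2$ on a curve has no zeros. So each $\G^{(j)}$ is a bundle of degree $\deg\G$.

Fix $p$ before choosing the sections. We claim that $V\to\G^{(2\kappa)}|_{Z+p}$ is surjective. If not, let $Y$ be minimal among the finitely many divisors $0\le Y\le Z+p$ on which surjectivity fails. Then $e=\deg Y\ge2$. Let $A=H^0(\O_Y)$, let $B_j$ be the $A$-module $\G^{(j)}|_Y$, and let $U_j\subset B_j$ be the image of $V$. Write $B=B_{2\kappa}$ and $U=U_{2\kappa}$.

An element $a\in A$ with $aU\subset U$ must be constant. Otherwise, after subtracting a constant, we may assume that $a$ is a nonzero nonunit. The ideals $aA$ and $\operatorname{Ann}(a)$ are then nonzero, so they define proper subdivisors of $Y$. By minimality, $B=U+aB=U+\operatorname{Ann}(a)B$. The second equality gives $aB=aU\subset U$, and then the first gives $B=U$, which is false.

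For $1\le j\le2\kappa$ and $w\in V$, consider
\[
\theta_w\colon A\to B_{j-1}/U_{j-1},\qquad a\mapsto aw .
\]
The cokernel of $\theta_{w_j}$ is $B_j/U_j$. The maps $\theta_w$ depend linearly on $w$, and $\theta_{w_j}$ has the largest rank among them. Hence each $\theta_w$ sends the kernel of $\theta_{w_j}$ into the image of $\theta_{w_j}$, for otherwise $\theta_{w_j+tw}$ would have larger rank for small $t\neq0$. Thus an element $a$ of this kernel satisfies $aU_j\subset U_j$, hence $aU\subset U$, and so it is constant. It follows that $\theta_{w_j}$ has rank $e-1$. We conclude that
\[
0<\dim B/U\le\kappa e-2\kappa(e-1)\le0,
\]
and this contradiction proves the claim.

By openness, $V\to\G^{(2\kappa)}|_{Z+p}$ is surjective for all but finitely many $p$. The argument used only that $V$ generates the bundle and the bound on the cokernels, and both properties pass to $\G^{(2\kappa)}$. We repeat it with the other $2\kappa$ sections, for all remaining points simultaneously. This shows that $\G^{(4\kappa)}$ is $s$-separated.
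\end{proof}

\begin{theorem}\label{thm3}
For every $s\ge1$ we have $m_s+12s\ge\sqrt s\,\delta\ge\sqrt{2sg}$.
\end{theorem}

\begin{proof}
Again, the second inequality follows from (\ref{genus}). Fix $\mu_0>m_s$. Among the $s$-separated bundles of slope at most $\mu_0$, choose one, $\F$, of least rank $n$, and let $\mu$ be its slope. Since quotients of $\F$ are $s$-separated, $\F$ is semistable. Define $\M$ by the exact sequence
\begin{equation}\label{full}
0\to\M\to H^0(\F)\otimes\O_C\to\F\to0 .
\end{equation}

We first show that $\mu_{\max}(\M^\vee)\le3\mu$. Suppose that $\M$ has a quotient bundle $\N$ of rank $\kappa$ and degree less than $-3\kappa\mu$. Pushing out (\ref{full}) gives an extension
\[
0\to\N\to\widetilde\F\to\F\to0
\]
in which $\widetilde\F$ is globally generated and all sections of $\F$ lift. Thus $0\le\deg\widetilde\F<(n-3\kappa)\mu$, and in particular $\rk\widetilde\F=n+\kappa>4\kappa$. For $Z$ general and $0\le Y\le Z+p$, the cokernel of $H^0(\widetilde\F)\to\widetilde\F|_Y$ is a quotient of $\N|_Y$. Lemma \ref{lem2} now yields an $s$-separated bundle of rank $n-3\kappa$ and slope less than $\mu$. This contradicts the choice of $\F$.

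Let $r_j$ and $t_j$ be the ranks and slopes of the Harder--Narasimhan quotients of $\M^\vee$. This bundle is globally generated, so $0\le t_j\le3\mu$. Hence
\[
\sum r_jt_j=n\mu,\qquad \sum r_jt_j^2\le3n\mu^2 .
\]
We may assume $\mu<\sqrt s\,\delta$, as otherwise $\sqrt s\,\delta\le\mu_0$. Take $m=\mu$ in Theorem \ref{thm1}(ii), so that $\beta=\mu/\delta$. The dual of (\ref{full}), tensored with $\G_i$, gives
\[
nD_\F(\G_i)\le\rk\M\cdot\bigl(h(\G_i\otimes\M^\vee)-h(\G_i)\bigr).
\]
The bundle $\G_i\otimes\M^\vee$ has a filtration with semistable quotients of slopes $x_i+t_j$. Apply Lemma \ref{lem1}(ii) to them, let $i\to\infty$, and compare with (\ref{limit}). We obtain
\[
\lambda(u+1-c)\le\Bigl(u+\frac12\Bigr)\beta+\frac{15}8\beta^2 .
\]
Since $\beta\le\lambda\le\sqrt s$ and $c\le2\sqrt s$, this implies $(\lambda-\beta)(u+\frac12)\le4s$. On the other hand, $4\lambda=\beta+\sqrt{\beta^2+8s}\le\beta+3\sqrt s$, and so
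\[
\lambda-\beta=\frac{s-\beta^2}{2\lambda+\beta}\ge\frac23(\sqrt s-\beta).
\]
As $u+\frac12\ge\frac12\delta$, we get $\sqrt s\,\delta\le\mu+12s\le\mu_0+12s$. Finally, let $\mu_0$ tend to $m_s$.
\end{proof}

\begin{theorem}\label{thm4}
If $\F$ is $s$-separated, of rank $n$ and degree $d$, then
\[
m_s\le\frac{d+n-h^0(\F)}n+s\le\frac dn .
\]
\end{theorem}

\begin{proof}
Let $Z$ be general of degree $s$, and put $j=h^0(\F)-(s+1)n$. Then $h^0(\F(-Z-p))=j\ge0$ for every $p$. The middle term of the statement is $(d-j)/n$, which gives the second inequality. This term does not change when $\F$ is replaced by a direct sum of copies of itself. So it suffices to prove that $m_s\le(d-j)/(n-4)$ when $n>4$.

Choose general points $y_1,\dots,y_j$ of $\mathbb P(\F)$. They define a quotient of $\F$ of length $j$; let $\F_1$ be the kernel. View $H^0(\F(-Z-p))$ as a linear system on $\mathbb P(\F)$. Then $H^0(\F_1(-Z-p))$ is the subspace vanishing at all the $y_i$. It has dimension at least $e$ only if at least $e$ of the points lie in the base locus of the nonzero system cut out by their predecessors. For fixed $p$, this is a condition of codimension at least $e$ on $\mathbb P(\F)^j$. Since $p$ moves on a curve, we conclude that $h^0(\F_1(-Z-p))$ is $0$ for general $p$ and at most $1$ for all $p$.

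Now $h^0(\F_1)\ge(s+1)n$. So $H^0(\F_1)\to\F_1|_{Z+p}$ is surjective for general $p$, and has corank at most $1$ for all $p$. The subsheaf $\F_2\subset\F_1$ generated by the global sections thus has rank $n$ and degree at most $d-j$. The map above factors through $\F_2|_{Z+p}$, so the same bound on the corank holds for $\F_2$. It remains to apply Lemma \ref{lem2} to $\F_2$, with $\kappa=1$.
\end{proof}

\begin{corollary}\label{cor1}
Let $X=\mathbb P(\F)\subset\mathbb P^N$ be a smooth scroll of dimension $n$, degree $d$ and $\Delta$-genus $\Delta$ over a curve of genus $g$. Then
\begin{equation}\label{main1}
g\le\frac{\Delta(\Delta+2n)}{2n^2}\le\frac{d^2-n^2}{2n^2}.
\end{equation}
If $\F$ is $s$-separated, then also
\begin{equation}\label{main2}
g\le\frac1{2s}\Bigl(\frac\Delta n+13s\Bigr)^2\le\frac1{2s}\Bigl(\frac dn+12s\Bigr)^2 .
\end{equation}
\end{corollary}

\begin{proof}
If $g=0$, then $\Delta=0$ and $d\ge sn$. Otherwise, combine Theorem \ref{thm4} with Theorems \ref{thm2} and \ref{thm3}.
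\end{proof}

\begin{corollary}\label{cor2}
For every smooth scroll $X$ as above,
\[
\nu\ge\frac{(d-n)\bigl((n-1)d-3n(n+1)\bigr)}{4n},
\]
and $H^1(X,\L^j)=0$ for all $j\ge\Delta/n+1$.
\end{corollary}

\begin{proof}
The first assertion follows from (\ref{dbl}) and (\ref{main1}). For the second, note that both $j$ and $\mu_{\min}(\F)$ are at least $\sqrt{2g+1}$. Thus $\mu_{\min}(S^j\F)\ge2g+1$, and $H^1(X,\L^j)=H^1(C,S^j\F)=0$.
\end{proof}

\section{Examples}\label{ex}

We now test the bounds on particular scrolls and compare them with earlier results.
\medskip

Let $C\subset\mathbb P^{s+1}$ be a smooth curve of degree $e\ge2s+3$ and maximal genus \cite[Ch.~III, \S2]{ACGH}, and put $t=e-s-1$. Its genus is
\[
g=\sum_{j\ge0}\max\{0,\,t-js\}\ge\frac{t(t+s)}{2s}.
\]
The Segre product $X=C\times\mathbb P^{n-1}$ corresponds to the $s$-separated bundle $\O_C(1)^{\oplus n}$. It has $d=ne$, $\Delta=nt$ and $N+1=(s+2)n$. So (\ref{main2}) is sharp up to $O(d/n)$. For $s=1$, the first bound in (\ref{main1}) exceeds the genus by only $\Delta/2n$. In that case $\nu\sim(n-1)d^2/4n$ as $e\to\infty$ when $n\ge2$, and $H^1(X,\L^j)\ne0$ for $j=\Delta/n-1$. Hence Corollary \ref{cor2} is asymptotically sharp as well.

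The earlier bounds of Castelnuovo type use the Pl\"ucker embedding of $C$. Giraldo \cite{G} showed that $g$ is at most the Castelnuovo bound for curves of degree $d$ in $\mathbb P^N$. Ionescu and Toma \cite{IT} proved that $h^0(\det\F)\ge h^0(\F)+n-2$ when $g\ge2$, which allows one to replace $N$ by $N+n-2$. For the Segre products with $e$ large, both bounds are of order $d^2/sn$, while the genus is of order $d^2/sn^2$. The inequality $\nu\ge0$ overestimates their genus by the factor $2sn/(n+1)$. As for the vanishing statement, the theorem of Kwak and Park \cite{KP}, which is valid for all smooth varieties, gives $H^1(X,\L^j)=0$ for $j\ge d+n-N-1$.
\medskip

One cannot simply substitute $d/n$ for the degree in Castelnuovo's exact formula. Let $C$ be a smooth plane curve of degree $e\ge3$. Choose distinct points $p_1,\dots,p_{n+2}\in C$, no three collinear, and set
\[
\G=\bigoplus_{i=1}^{n+2}\O_C(1)(-p_i).
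\]
For an effective divisor $Y$ of degree $2$, let $R_Y$ be the cokernel of $H^0(\G)\to\G|_Y$. Its dimension is the number of $i$ such that $Y+p_i$ lies on a line. This number is $0$ for general $Y$, is at most $2$, and equals $2$ for only finitely many $Y$.

Let $a\in H^0(\O_Y)$ be nonconstant. Since $\G$ is globally generated, $w\mapsto aw$ maps $H^0(\G)$ onto $R_Y$. If $R_Y\ne0$, the pairs $(w_1,w_2)$ for which $aw_1$ and $aw_2$ fail to span $R_Y$ therefore have codimension $3-\dim R_Y$. So a general pair spans $R_Y$ for every $Y$, and the quotient of $\G$ by such a pair is very ample. It defines a smooth scroll of dimension $n$ with
\[
d=(n+2)(e-1),\qquad g=\binom{e-1}2 .
\]
For large $n$ we have $d/n<e$, although every very ample line bundle on a curve of this genus has degree at least $e$. Letting $n\to\infty$, we find for these curves
\[
\sqrt{2g+1}\le m_1\le e-1=\tfrac12+\sqrt{2g+\tfrac14}.
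\]
Thus the lower bound for $m_1$ in Theorem \ref{thm2} is within $\frac12$ of the truth. We expect that $\Delta+2n$ can be replaced by $\Delta+n$ in (\ref{main1}), but we have not proved this.
\medskip

For $n>1$, the number $s$ cannot be read off from $N$. On a smooth plane curve of degree $e>j$, take $\F=\O_C(1)^{\oplus(n-1)}\oplus\O_C(j)$. Then $d=(n-1+j)e$ and $N+1=3(n-1)+\binom{j+2}2$. If $j=\lfloor n^{3/4}\rfloor$ and $n\to\infty$, then $N/n\to\infty$, while $2g/(d/n)^2\to1$. So the hypothesis of (\ref{main2}) cannot be replaced by a lower bound on $N/n$.
\medskip

Theorems \ref{thm2} and \ref{thm3} bound $\delta$, and not only $g$. Let $\G$ be any semistable bundle of rank $r$, with $0\le\mu(\G)\le2g-2$, on the base of a scroll as in Corollary \ref{cor1}. Then
\[
\psi\Bigl(\frac{h^0(\G)}r\Bigr)+\psi\Bigl(\frac{h^1(\G)}r\Bigr)
<\min\Bigl\{\frac\Delta n+\frac32,\ \frac{\Delta/n+13s}{\sqrt s}\Bigr\}.
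\]
For $n=1$ this is an analogue, in arbitrary rank and codimension, of Max Noether's theorem on linear series on plane curves. On a smooth plane curve of degree $e$ the right hand side is $e-\frac12$, and the bundles $\O_C(j)$ with $0\le j\le e-3$ give $e-1$ on the left. Quadratic bounds for $h^0/\rk$ as a function of the slope were obtained by Feyzbakhsh and Li \cite{FL} for curves on K3 surfaces and in the plane; see also \cite{FKLR}. Those proofs use wall-crossing on the ambient surface, whereas the argument above needs no surface.
\medskip

Finally, the bound (\ref{main1}) bears on the conjecture of Ionescu and Toma recalled in \cite{LMP}, that a smooth scroll $X\subset\mathbb P^{2n}$ of dimension $n\ge2$ has $g\le1$. They proved it for $n\le4$ \cite[Cor.~5]{IT}. Suppose that $n\ge5$ and $g\ge2$, and put $y=(d-n-1)/n\ge\Delta/n>1$. From $\nu=0$ and (\ref{main1}) we get
\begin{equation}\label{small}
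\frac{y(5y+1)}6\le\frac{y(ny+1)}{n+1}=g\le\frac{y(y+2)}2 .
\end{equation}
Hence $y\le5/2$ and $g\le5$.

The remaining four values are excluded by Theorem \ref{thm1}(i). Put $f_j=h(\omega_C\otimes(\F^\vee)^{\otimes j})$, so that $f_0=g$ and $f_1=g-\Delta/n$. These bundles embed in direct sums of copies of $\omega_C$, so a subsheaf of rank $r$ has at most $gr$ sections. Therefore $f_j-2f_{j+1}+f_{j+2}\ge f_j/g$. By Theorem \ref{thm2}, $f_j=0$ as soon as $j\sqrt{2g+1}>2g-2$. For $g=2,3,4,5$ this vanishing holds with $j=1,2,3,3$, and gives $y\ge2,\,2,\,28/13,\,5/2$, respectively. Each of these contradicts the left hand side of (\ref{small}).

\end{document}
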